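# An elementary proof of the rigidity of higher de Rham cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vezzosi and Vinogradov proved that, in the smooth case and in characteristic zero, the cohomology of the higher order de Rham complex $\mathbf{dR}_\sigma$ does not depend on the sequence of orders $\sigma$. We give a short, self-contained proof in the original generality. It rests on one observation about leading monomials and uses no auxiliary complex or exact sequence. It also shows that the complexes are homotopy equivalent through differential operators.

## 1. Introduction

Let $K$ be a commutative ring and $A$ a commutative $K$-algebra of characteristic zero, meaning $\mathbb Q\subset A$. (Section 6 shows that $\mathbb Z\subset A$ would not suffice.) To a differentially closed category $\mathfrak D$ of $A$-modules and a sequence $\sigma=(\sigma_1,\sigma_2,\dots)$ of positive integers, Vinogradov attached a complex $\mathbf{dR}_\sigma$ whose $n$-th differential has order at most $\sigma_n$. The sequence $(1,1,\dots)$ gives the ordinary de Rham complex. The definitions are recalled in Section 2.

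**Theorem.** *Let $\mathfrak D$ be smooth and let $\tau_i\ge\sigma_i$ for all $i$. Then the canonical map $\pi:\mathbf{dR}_\tau\to\mathbf{dR}_\sigma$ is a quasi-isomorphism. More precisely, it is a homotopy equivalence, and the homotopy inverse and the homotopies can be chosen to be differential operators.*

**Previous proofs.** Vezzosi and Vinogradov treated non-decreasing sequences in [VV1]. The quasi-isomorphism for all sequences is the main theorem of [VV2]. That proof lowers one entry of the sequence at a time. It resolves each resulting kernel by an infinite sequence of acyclic "holonomy" complexes, using exact sequences of jet modules and a double complex.

The simplest earlier route I know is Verbovetsky's, which [VV2] mentions as a sketch. It uses compatibility complexes; see [Ve, §2.3], written for vector bundles, and [KV, §1]. There are two steps.

1. A chase in Spencer $\delta$-cohomology shows that the compatibility complex of an involutive operator is formally exact for every choice of orders [Ve, Theorem 2.20].
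2. The cohomology of a formally exact complex is computed from the double complex of forms with values in infinite jets, using the exactness of the Spencer complexes.

**What is new.** We prove directly that a differential operator of any order which kills the image of one differential factors through the next one. On symbols, this is a statement about polynomials, and it follows by subtracting products of minors (Lemma 1). An induction on the total order transfers it to operators (Proposition 4). The theorem then takes a few lines.

The argument needs no jet modules, Spencer or Koszul complexes, involutivity, spectral sequences or localization. It does not need the modules of higher forms to be projective. Smoothness enters only through formula (2) below. Only definitions are taken from [VV2], and the conclusion is stronger than the one stated there.

**Borrowed ideas.** Lemma 1 is a form of the standard tableau argument for Schur modules of ribbon shape [ABW]. It is closely related to the surjectivity in the concatenation sequence for ribbons [APPRV, Va]. Testing operators on exponentials is the usual way to define symbols. The last step is the usual comparison of two resolutions, familiar for compatibility complexes [Ta, §1.2], [Kh, §2]. No result from these sources is assumed.

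## 2. Definitions

A $K$-linear map of $A$-modules is a *differential operator of order $\le k$* if all its $(k+1)$-fold commutators with multiplications by elements of $A$ vanish. Sums and composites of differential operators are differential operators. We write $\mathrm{Diff}_k^+Q$ for the module of operators $A\to Q$ of order $\le k$, where $A$ acts by multiplying the argument.

Let $Q$ be an $A$-module and $\Delta:A^n\to Q$ a $K$-multilinear map. For $b\in A$ and $1\le i\le n$, let $\mu^i_b$ multiply the $i$-th argument of $\Delta$ by $b$. Let $\mu_b^{n+1}$ multiply its value by $b$. These operations commute. Put
$$\delta^i_b=\mu^i_b-\mu^{i+1}_b\qquad(1\le i\le n).$$
For a finite sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of positive integers, $D_\sigma(Q)$ consists of the maps $\Delta$ such that, for each $i$:

- **(N)** $\Delta$ vanishes when its $i$-th argument is $1$;
- **(O)** $\delta^i_{b_0}\cdots\delta^i_{b_{\sigma_i}}\Delta=0$ for all $b_0,\dots,b_{\sigma_i}\in A$.

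This is the recursive definition of $D_\sigma$ in [VV2], with $\Delta(a_1)\cdots(a_n)$ written as $\Delta(a_1,\dots,a_n)$. In particular, $D_{(1)}(Q)$ is the module of $K$-derivations $A\to Q$.

A *differentially closed* category $\mathfrak D$ is a full subcategory of $A$-modules satisfying several axioms. We need only the following.

- **(a)** $\mathfrak D$ contains $A$ and is closed under submodules and under the functors $\mathrm{Diff}_k^+$.
- **(b)** Each $D_\sigma$ is represented on $\mathfrak D$ by an object $\Lambda^\sigma$ of $\mathfrak D$.

By (b), there is a universal element $(a_1,\dots,a_n)\mapsto[a_1,\dots,a_n]$ of $D_\sigma(\Lambda^\sigma)$. Every $\Delta\in D_\sigma(Q)$ with $Q\in\mathfrak D$ is obtained from it by a unique $A$-linear map $\Lambda^\sigma\to Q$.

The brackets generate $\Lambda^\sigma$. Indeed, the submodule $M$ they generate lies in $\mathfrak D$. So some linear map $\Lambda^\sigma\to M\subset\Lambda^\sigma$ fixes all brackets, and by uniqueness it is the identity.

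For an infinite sequence $\sigma$, the complex $C_\sigma=\mathbf{dR}_\sigma$ has terms $C^n_\sigma=\Lambda^{(\sigma_1,\dots,\sigma_n)}$. Here $C^0_\sigma=A$ and the empty bracket is $1$. The differential is
$$d\big(a\,[a_1,\dots,a_n]\big)=[a_1,\dots,a_n,a].\tag{1}$$
It is the linear map $C_\sigma^n\to\mathrm{Diff}^+_{\sigma_{n+1}}C_\sigma^{n+1}$ supplied by (b), followed by evaluation at $1$, so it has order $\le\sigma_{n+1}$. Condition (N) gives $d^2=0$. The canonical map $\pi:C_\tau\to C_\sigma$ is $A$-linear and sends each bracket to the bracket with the same entries.

The category $\mathfrak D$ is *smooth* if $\Lambda^{(1)}$ is finitely generated and projective. Assume this from now on. Choose generators $dx_1,\dots,dx_m$ of $\Lambda^{(1)}$ and split the resulting surjection $A^m\to\Lambda^{(1)}$. This gives derivations $X_1,\dots,X_m$ of $A$ with $da=\sum_jX_j(a)\,dx_j$. Hence
$$Y(a)=\sum_{j=1}^m X_j(a)\,Y(x_j)\qquad\text{for every derivation }Y:A\to Q\text{ with }Q\in\mathfrak D.\tag{2}$$
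The $X_j$ need not commute. For a multi-index $\alpha$ we put $X^\alpha=X_1^{\alpha_1}\cdots X_m^{\alpha_m}$, in this order.

In Sections 3 and 4, $\sigma=(\sigma_1,\dots,\sigma_n)$ is finite, $n\ge1$, and
$$\sigma'=(\sigma_1,\dots,\sigma_{n-1},1).$$

## 3. A lemma on polynomials

For $1\le i\le n$, let $\xi_i=(\xi_{i1},\dots,\xi_{im})$ be a vector of variables, and put $\xi_0=0$. For an abelian group $Q$, let $V_\sigma(Q)$ consist of the polynomials $t\in Q[\xi_1,\dots,\xi_n]$ such that, for $1\le i\le n$:

- $t$ becomes zero when $\xi_{i-1}$ is substituted for $\xi_i$;
- $t$ has degree at most $\sigma_i$ in $\xi_i$.

**Lemma 1.** *Every $t\in V_\sigma(Q)$ is a finite sum of terms $q\,\xi_n^\alpha\,g$, where $q\in Q$, $|\alpha|<\sigma_n$, and $g\in V_{\sigma'}(\mathbb Z)$ is homogeneous.*

*Proof.* Put $\xi_{i0}=1$ and consider the matrix $(\xi_{ij})$ with $0\le i\le n$ and $0\le j\le m$. Its row $0$ is $(1,0,\dots,0)$. Padding with factors $\xi_{i0}$, write each monomial of $t$ as a product of exactly $\sigma_i$ entries from each row $i\ge1$.

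Order the variables by $\xi_{11}<\dots<\xi_{1m}<\xi_{21}<\dots<\xi_{nm}$. Order monomials lexicographically, comparing the exponents of the largest variable first. Let $qu$ be the leading term of $t\neq0$, with $q\in Q$. Let $l_i$ and $r_i$ be the least and greatest columns that $u$ uses in row $i$, and put $l_0=0$. We claim that
$$l_{i-1}<r_i\qquad(1\le i\le n).\tag{3}$$

For $i=1$, this holds because $t$ vanishes at $\xi_1=0$. For $i\ge2$, the substitution $\xi_i=\xi_{i-1}$ kills $t$, so it identifies $u$ with some other monomial $v$ of $t$. Thus $v$ agrees with $u$ outside rows $i-1$ and $i$, and uses the same multiset of columns in these two rows together. If $r_i\le l_{i-1}$, then row $i$ of $u$ takes the $\sigma_i$ smallest members of this multiset. Any other choice gives a larger monomial, so $v>u$. This contradiction proves (3).

Mark row $0$, row $n$, and every row $i$ with $l_i<r_i$. If $a<b$ are consecutive marked rows, then $l_i=r_i$ for $a<i<b$, so (3) gives
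$$l_a<r_{a+1}<\dots<r_b.$$
Take the minor with rows $a,a+1,\dots,b$ and these columns. It is homogeneous, and it vanishes when $\xi_i=\xi_{i-1}$ for any $a<i\le b$. Its leading term is the diagonal product
$$\xi_{a,l_a}\,\xi_{a+1,r_{a+1}}\cdots\xi_{b,r_b}.$$

Ignoring $\xi_{00}=1$, these diagonal products use disjoint sets of factors of $u$, because a row $i$ shared by two minors has $l_i\ne r_i$. Replace each diagonal product in $u$ by its minor, and call the result $G$. Then $G$ is homogeneous, lies in $V_\sigma(\mathbb Z)$, and has leading term $u$.

Exactly one minor involves row $n$. Pulling out the other $\sigma_n-1$ factors from that row gives $G=\xi_n^\alpha g$, with $\alpha$ and $g$ as in the statement. Now $t-qG\in V_\sigma(Q)$ is zero or has a smaller leading monomial. Only finitely many monomials satisfy the degree bounds, so the process ends. ∎

For example, if $\sigma=(1,2,2)$ and $u=\xi_{11}\,\xi_{21}\xi_{22}\,\xi_{32}^2$, then
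$$G=(\xi_{11}\xi_{22}-\xi_{12}\xi_{21})(\xi_{21}\xi_{32}-\xi_{22}\xi_{31})\,\xi_{32}.$$

## 4. From polynomials to operators

Say that $\Delta:A^n\to Q$ has *total order $\le w$* if it is killed by every product of $w+1$ operations $\delta^i_b$, with arbitrary upper indices. Total order $\le-1$ means $\Delta=0$. By (O), every element of $D_\sigma(Q)$ has total order $\le\sigma_1+\dots+\sigma_n$.

Put $\eta_i=\xi_i-\xi_{i-1}$, so that $\xi_i=\eta_1+\dots+\eta_i$. Define the *symbol* of $\Delta$ by
$$\widehat\Delta=e^{-\xi_n\cdot x}\,\Delta\big(e^{\eta_1\cdot x},\dots,e^{\eta_n\cdot x}\big)\in Q[[\xi_1,\dots,\xi_n]],$$
where $x=(x_1,\dots,x_m)$ and $\Delta$ is applied coefficientwise. Its constant term is $\Delta(1,\dots,1)$, and differentiation gives
$$\frac{\partial\widehat\Delta}{\partial\xi_{ij}}=\widehat{\delta^i_{x_j}\Delta}.\tag{4}$$
Let $E$ be the $m\times m$ matrix with entries $E_{jk}=X_j(x_k)$. For a polynomial $t$, write $t^E=t(E\xi_1,\dots,E\xi_n)$.

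**Lemma 2.** *Let $Q\in\mathfrak D$ and $w\ge0$. Let $\Delta\in D_\sigma(Q)$ have total order $\le w$, and let $t$ be the part of $\widehat\Delta$ of degree $w$. Then $t\in V_\sigma(Q)$ and $t^E=t$. If $t=0$, then $\Delta$ has total order $\le w-1$.*

*Proof.* Since $Q$ is a $\mathbb Q$-vector space, (4) and (O) show that $\widehat\Delta$ has degree $\le\sigma_i$ in $\xi_i$. By (N), it vanishes when $\eta_i=0$. So $\widehat\Delta$ lies in $V_\sigma(Q)$, and so does its homogeneous part $t$.

Fix $i_1,\dots,i_w$. The map $\delta^{i_1}_{b_1}\cdots\delta^{i_w}_{b_w}\Delta$ is killed by every $\delta^i_c$, so every $\mu^i_c$ acts on it as multiplication by $c$. It is therefore determined by its value $\varphi(b_1,\dots,b_w)\in Q$ at $(1,\dots,1)$. The identity
$$\delta^i_{bc}=\mu^i_b\,\delta^i_c+\mu^{i+1}_c\,\delta^i_b$$
shows that $\varphi$ is a derivation in each variable. By (2) and (4),
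$$\varphi(b_1,\dots,b_w)=\sum_{j_1,\dots,j_w}X_{j_1}(b_1)\cdots X_{j_w}(b_w)\,\frac{\partial^w t}{\partial\xi_{i_1j_1}\cdots\partial\xi_{i_wj_w}}.$$
If $t=0$, all these $\varphi$ vanish, so $\Delta$ has total order $\le w-1$.

Finally, take $b_s=x_{k_s}$. By (4), the left side is $\partial^wt/\partial\xi_{i_1k_1}\cdots\partial\xi_{i_wk_w}$. By the chain rule, the right side is the same derivative of $t^E$. Both polynomials are homogeneous of degree $w$, so $t=t^E$. ∎

Conversely, polynomials give operators. Write an integer polynomial in the variables $\eta_i$ as $g=\sum c_\beta\,\eta_1^{\beta_1}\cdots\eta_n^{\beta_n}$, where the $\beta_i$ are multi-indices. Set
$$\operatorname{Op}(g)(a_1,\dots,a_n)=\sum c_\beta\,X^{\beta_1}(a_1)\cdots X^{\beta_n}(a_n).$$

**Lemma 3.** *If $g\in V_\sigma(\mathbb Z)$, then $\operatorname{Op}(g)$ lies in $D_\sigma(A)$ and has total order $\le\deg g$.*

*Proof.* Since $g$ vanishes at $\eta_i=0$, each of its terms has $\beta_i\ne0$. This gives (N).

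For $a\in A$ and a vector $y$ of $m$ variables, put $\theta_a(y)=\sum_\alpha X^\alpha(a)\,y^\alpha/\alpha!$. The Leibniz rule, applied to $X_m,\dots,X_1$ in turn, gives $\theta_{ab}=\theta_a\theta_b$. With vectors of variables $y_1,\dots,y_n$, we have
$$\operatorname{Op}(g)(a_1,\dots,a_n)=L\big(\theta_{a_1}(y_1)\cdots\theta_{a_n}(y_n)\big).$$
Here $L:A[[y_1,\dots,y_n]]\to A$ is the $A$-linear map that applies $g$, with $\partial/\partial y_i$ in place of $\eta_i$, and then evaluates at $0$.

Put $y_{n+1}=0$ and $z_i=y_i-y_{i+1}$, and let $I_i$ be the ideal generated by the components of $z_i$. Applying $\delta^i_b$ multiplies the argument of $L$ by
$$\theta_b(y_i)-\theta_b(y_{i+1})\in I_i.$$
Since $y_i=z_i+\dots+z_n$, the vector $\xi_i=\eta_1+\dots+\eta_i$ acts as $\partial/\partial z_i$ in the coordinates $z_1,\dots,z_n$. Hence $L$ kills $I_i^{\sigma_i+1}$, which gives (O). It also kills $(I_1+\dots+I_n)^{\deg g+1}$, which gives the bound on the total order. ∎

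**Proposition 4.** *Let $Q\in\mathfrak D$. Every $\Delta\in D_\sigma(Q)$ is a finite sum of maps $B\circ\Gamma$, where $\Gamma\in D_{\sigma'}(A)$ and $B:A\to Q$ is a differential operator.*

*Proof.* Let $\Delta$ have total order $\le w$. We use induction on $w$, the case $w=-1$ being trivial. Let $t$ be the part of $\widehat\Delta$ of degree $w$. By Lemmas 1 and 2,
$$t=\sum q\,\xi_n^\alpha\,g,\qquad g\in V_{\sigma'}(\mathbb Z),\quad|\alpha|<\sigma_n.$$
Each $g$ is homogeneous, so we may keep only the terms with $|\alpha|+\deg g=w$. For each term put $B(a)=X^\alpha(a)\,q$ and $\Gamma=\operatorname{Op}(g)$. Let $\Delta_1=\sum B\circ\Gamma$.

By Lemma 3, $\Gamma$ lies in $D_{\sigma'}(A)$ and has total order $\le\deg g$. The operator $B$ has order $\le|\alpha|\le\sigma_n-1$. Moreover,
$$\delta^i_b(B\circ\Gamma)=B\circ\delta^i_b\Gamma\quad(i<n),\qquad\delta^n_b(B\circ\Gamma)=B\circ\delta^n_b\Gamma+(Bb-bB)\circ\Gamma.$$
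Iterating these rules shows that $\Delta_1$ lies in $D_\sigma(Q)$ and has total order $\le w$.

To find its symbol, let $\zeta$ be one of $\eta_1,\dots,\eta_n,\xi_n$, and let $P$ be a polynomial with coefficients in $A$. Then
$$X_j\big(Pe^{\zeta\cdot x}\big)=\big((E\zeta)_j\,P+X_jP\big)\,e^{\zeta\cdot x},\qquad\deg X_jP\le\deg P.$$
Therefore $\Gamma(e^{\eta_1\cdot x},\dots,e^{\eta_n\cdot x})=(g^E+\text{terms of lower degree})\,e^{\xi_n\cdot x}$. Applying $B$, we find that the part of $\widehat{\Delta_1}$ of degree $w$ is
$$\sum q\,(E\xi_n)^\alpha g^E=t^E=t.$$
By Lemma 2, $\Delta-\Delta_1$ has total order $\le w-1$, and the induction hypothesis applies to it. ∎

## 5. Proof of the theorem

From here on, $\sigma$ and $\tau$ are infinite sequences.

**Corollary 5.** *Let $Q\in\mathfrak D$ and let $\nabla:C_\sigma^n\to Q$ be a differential operator of any order. Suppose that $\nabla d=0$ if $n\ge1$, or that $\nabla(1)=0$ if $n=0$. Then $\nabla=\nabla'd$ for some differential operator $\nabla':C_\sigma^{n+1}\to Q$.*

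*Proof.* Let $k\ge1$ bound the order of $\nabla$, and put
$$\Delta(a_1,\dots,a_n,a)=\nabla\big(a\,[a_1,\dots,a_n]\big).$$
Then $\Delta\in D_{(\sigma_1,\dots,\sigma_n,k)}(Q)$. For $i\le n$, conditions (N) and (O) are inherited from the bracket. For $i=n+1$, condition (N) follows from the hypothesis and (1), and (O) follows from the order of $\nabla$.

By Proposition 4, $\Delta=\sum_r B_r\circ\Gamma_r$ with
$$\Gamma_r\in D_{(\sigma_1,\dots,\sigma_n,1)}(A)\subset D_{(\sigma_1,\dots,\sigma_{n+1})}(A).$$
Let $f_r:C_\sigma^{n+1}\to A$ be the linear map corresponding to $\Gamma_r$, and put $\nabla'=\sum_rB_rf_r$. By (1), $\nabla'd$ and $\nabla$ agree on the elements $a[a_1,\dots,a_n]$. These generate $C_\sigma^n$ additively. ∎

*Proof of the theorem.* First we construct a chain map $s:C_\sigma\to C_\tau$ consisting of differential operators. Put $s^0=\mathrm{id}_A$, and suppose that $s^0,\dots,s^n$ are constructed and commute with $d$. The operator $ds^n$ kills $1$ if $n=0$. If $n\ge1$, it satisfies $ds^nd=dds^{n-1}=0$. So Corollary 5 gives $s^{n+1}$ with $s^{n+1}d=ds^n$.

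Now let $f$ be either $\mathrm{id}-s\pi$ on $C=C_\tau$, or $\mathrm{id}-\pi s$ on $C=C_\sigma$. It is a chain map consisting of differential operators, and $f^0=0$. We construct differential operators $h^n:C^n\to C^{n-1}$ with
$$f^n=dh^n+h^{n+1}d.$$
For $n=0$, take $h^0=0$ and $h^1=0$. If the identity holds in degree $n-1$, then
$$(f^n-dh^n)\,d=d\,(f^{n-1}-h^nd)=ddh^{n-1}=0,$$
and Corollary 5 provides $h^{n+1}$.

Thus $s\pi$ and $\pi s$ are homotopic to the identity. Hence $\pi$ is a homotopy equivalence, and in particular a quasi-isomorphism. ∎

Taking $\sigma=(1,1,\dots)$ shows that every $\mathbf{dR}_\tau$ computes the ordinary de Rham cohomology. This covers smooth manifolds, with $\mathfrak D$ the category of geometric modules, and smooth affine varieties in characteristic zero, with $\mathfrak D$ the category of all modules.

## 6. The hypothesis on the characteristic

The phrase "zero characteristic" in [VV2] cannot mean merely $\mathbb Z\subset A$, because the statement would then be false. Take $K=\mathbb Z$ and $A=\mathbb Z[x]$, and let $\mathfrak D$ be the category of all $A$-modules. It is smooth, since $\Lambda^{(1)}=A\,dx$ is free. Let $\tau=(3,1,1,\dots)$ and $\sigma=(1,1,\dots)$.

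For $k=1,2,3$, the operator $f\mapsto f^{(k)}/k!$ lies in $D_{(3)}(A)$ and so defines a linear form $u_k$ on $C^1_\tau$. We have $\pi\omega=u_1(\omega)\,dx$. For $k=1,2$, the operator
$$\omega\mapsto u_k(\omega)'-(k+1)\,u_{k+1}(\omega)$$
has order $\le1$ and kills $dA$. By (b) and (1), it factors through $d:C^1_\tau\to C^2_\tau$. Hence every closed $\omega$ satisfies $u_1(\omega)''=6u_3(\omega)\in6A$.

The form $x^2dx\in C^1_\sigma$ is closed, because
$$d(x^2dx)=[x,x^2]=2x\,[x,x]=x\,dd(x^2)=0.$$
Since $(x^2)''=2\notin6A$, it is not the image of a closed form. Every exact form in $C^1_\sigma$ is such an image, so $H^1(\pi)$ is not surjective.
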